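\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sys}{\mathcal{C}_\Lambda}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}

\title[The frame property of Gaussian wavepackets]
{A short proof of the frame property of Gaussian wavepackets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42C15, 42C40}
\keywords{Gaussian wavepackets, frame bounds, parabolic scaling}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of de Hoop, Gr\"ochenig and Romero that
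Gaussian wavepackets with parabolic scaling form a frame on every sufficiently
fine lattice, including their asymptotics for the frame bounds. The proof also
lowers the required order of vanishing moments from $\varsigma>2$ to
$\varsigma>1/2$.
\end{abstract}
\maketitle

\section{Introduction}

Wavepackets with parabolic scaling decompose a function according to position,
scale and direction, and are well suited to the study of wave propagation
\cite{CD}. Gaussian profiles are convenient for computations. Since they are
not bandlimited, however, all scales and directions interact, and the stability
of the decomposition is not evident. It was established by de Hoop,
Gr\"ochenig and Romero \cite{HGR} in the following setting.

Let $\varphi_0,\varphi\in L^2(\R^2)$ be two windows, and put
$\varphi_j:=\varphi$ for $j\geq1$. Given a lattice $\Lambda\subseteq\R^2$, the
system $\sys$ consists of the wavepackets
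\begin{align*}
\varphi_{j,k,\lambda}(x):=8^{j/2}\varphi_j(A_{j,k}x-\lambda),
\qquad (j\geq0,\ 0\leq k<2^j,\ \lambda\in\Lambda),
\end{align*}
where, with $R_\theta$ the counterclockwise rotation by $\theta$,
\begin{align*}
A_{j,k}:=\begin{bmatrix}4^j&0\\0&2^j\end{bmatrix}R_{2\pi k/2^j},
\qquad
B_{j,k}:=(A_{j,k}^*)^{-1}
=\begin{bmatrix}4^{-j}&0\\0&2^{-j}\end{bmatrix}R_{2\pi k/2^j}.
\end{align*}
The packets with $j=0$ are just the translates of $\varphi_0$. The windows are
required to satisfy, almost everywhere,
\begin{align}
\label{eq_cov}
&0<A\leq m(\xi):=\sum_{j\geq0}\sum_{k=0}^{2^j-1}
\abs{\widehat{\varphi_j}(B_{j,k}\xi)}^2\leq B<\infty,
\\
\label{eq_decay0}
&\abs{\widehat{\varphi_0}(\xi)}\leq Ke^{-\delta\abs{\xi}^2},
\\
\label{eq_decay}
&\abs{\widehat{\varphi}(\xi)}\leq
K\min(1,\abs{\xi_1}^{\varsigma})\,e^{-\delta\abs{\xi}^2},
\end{align}
with constants $K,\delta>0$ and $\varsigma>1/2$.

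The main theorem of \cite{HGR}, Theorem~3.6 there, assumes $\varsigma>2$. It
says that $\sys$ is a frame of $L^2(\R^2)$ when the parameters $a,b$ of the
lattice are small, with frame bounds that, multiplied by the volume of
$\Lambda$, differ from $A$ and $B$ by $O(e^{-\tau/a^2}+e^{-\tau/b^2})$ for some
$\tau>0$. In Theorem~\ref{th_frame} we prove this for every $\varsigma>1/2$ and
every $\tau\in(0,\delta/2)$.

The proof rests on two observations. First, the error made in sampling one
function on $\Lambda$ is bounded by a Gaussian-weighted $L^2$ norm of its
Fourier transform. These errors can be added over all scales and directions, so
it is enough to show that the sum in \eqref{eq_cov} stays bounded when the
windows are multiplied by the weight. Second, in that sum the Gaussian may be
replaced by a homogeneous majorant $\abs{\xi}^{-p}$. Scale and direction then
separate: the directions contribute $\sum n^{-p}$, and the scales a geometric
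series.

\subsection{Related work}
The proof in \cite{HGR} has two parts. The geometric part
\cite[Section 2]{HGR} cuts a quadrant into a two-parameter family of sectors,
follows each sector under parabolic dilation, counts the overlaps of its
rotated images, and extends the result by symmetry. The analytic part
\cite[Sections 3.1--3.3]{HGR} expands the frame operator into a series of
operators, bounds them by interpolation in terms of a time-scale correlation
function, and estimates the decay of that function. Our first observation takes
the place of the analytic part, and the second that of the geometric part. We
use no decomposition into sectors, frame operator, interpolation or correlation
function, and no result of \cite{HGR}. The estimates for wavefront sets in
\cite[Section 4]{HGR} are a separate matter and are not treated here.

Both proofs descend from Daubechies' work on wavelets \cite{Dau}, from which we
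take the identity \eqref{eq_poisson} and the idea of isolating its diagonal
term. Her criterion has also been adapted to shearlets \cite{KKL}, to Gaussian
wave atoms \cite{BHR}, to generalized translation-invariant systems \cite{LV}
and to Besov-type spaces \cite{RVV}. The general criteria of \cite{LV,RVV} take
bounds on the interactions between the generators as hypotheses, so that an
estimate for the overlaps is still needed to apply them to $\sys$.

The two observations have precedents in other contexts. Lemma~\ref{lem_sampling}
is a form of the classical error estimate for the trapezoidal rule, see
\cite{TW}. Gr\"ochenig \cite{Gr} obtained frames of bandlimited wavelets by
applying a sampling inequality at each scale. Passing to polar coordinates and
spending vanishing moments to gain angular decay is a device from the almost
orthogonality estimates for parabolic molecules \cite{GK}; see also \cite{CD}.
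Our contribution is to show that, combined through a Gaussian weight, these
elementary tools give the whole theorem.

\subsection{Organization}
Section~\ref{sec_sum} bounds the sum over scales and directions.
Section~\ref{sec_sampling} contains the sampling estimate, and the proof of the
theorem is completed in Section~\ref{sec_main}. Section~\ref{sec_crit} is a
complement, which recovers the version of Daubechies' criterion given in
\cite{HGR}.

\medskip
\textbf{Notation:} We write
$\widehat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}\,dx$ and
$\check f(x)=\widehat f(-x)$. Integrals without a domain are over $\R^2$, and
$\sum_{j,k}$ runs over $j\geq0$, $0\leq k<2^j$. For $\Lambda=P\Z^2$ with $P$
invertible, $\abs{\Lambda}=\abs{\det P}$ is the volume,
$\Gamma=(P^*)^{-1}\Z^2$ is the dual lattice, and the \emph{parameters} $a,b>0$
are the singular values of $P$. Finally,
\begin{align*}
Q_\Lambda(f):=\sum_{j,k}\sum_{\lambda\in\Lambda}
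\abs{\ip{f}{\varphi_{j,k,\lambda}}}^2 .
\end{align*}
Thus $\sys$ is a frame if $Q_\Lambda(f)$ is bounded above and below by positive
multiples of $\norm{f}_2^2$.

\section{An estimate for sums over scales and directions}
\label{sec_sum}
The following bound is all that we need to know about the geometry of the
packets.

\begin{prop}
\label{prop_sum}
Let $s>1$, $c>0$ and
$\Phi(\eta):=\min(1,\abs{\eta_1}^s)\,e^{-c\abs{\eta}^2}$. Then
\begin{align*}
L(s,c):=\sup_{\xi\neq0}\,\sum_{j\geq1}\sum_{k=0}^{2^j-1}\Phi(B_{j,k}\xi)<\infty .
\end{align*}
\end{prop}

\begin{proof}
Let $\xi=r(\cos\theta,\sin\theta)$ with $r>0$, and fix $j$. With
$u_j:=4^{-j}r$, $h:=2\pi/2^j$ and $\theta_k:=\theta+kh$ we have
\begin{align}
\label{eq_polar}
B_{j,k}\xi=u_j\,(\cos\theta_k,\;2^j\sin\theta_k).
\end{align}
Let $n_k$ be the integer part of $\dist(\theta_k,\pi\Z)/h$. The angles
$\theta_k$ are spaced by $h$ around the circle, so $n_k$ takes each value at
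most four times, once per quadrant. Since
$\abs{\sin t}\geq\frac2\pi\dist(t,\pi\Z)$,
\begin{align*}
\abs{B_{j,k}\xi}\geq u_j\max(1,2^j\abs{\sin\theta_k})
\geq u_j\max(1,4n_k)\geq u_j(1+n_k),
\end{align*}
while the first coordinate of $B_{j,k}\xi$ has modulus at most $u_j$. Choose
$p\in(1,s)$ and use $e^{-c\abs{\eta}^2}\leq C_{c,p}\abs{\eta}^{-p}$ to get
\begin{align*}
\sum_{k=0}^{2^j-1}\Phi(B_{j,k}\xi)
\leq 4\,C_{c,p}\,\min(u_j^{-p},u_j^{s-p})\sum_{n\geq1}n^{-p}.
\end{align*}
The $u_j$ form a geometric progression of ratio $1/4$. Summing separately over
$u_j\geq1$ and $u_j<1$ gives
\begin{align*}
\sum_{j\geq1}\min(u_j^{-p},u_j^{s-p})\leq\frac1{1-4^{-p}}+\frac1{1-4^{p-s}},
\end{align*}
which does not depend on $\xi$.
\end{proof}

\begin{rem}
The proposition fails for $s=1$. Take $\xi=(4^J,0)$ and $1\leq J\leq j\leq2J$,
so that $2^{-j}\leq u_j\leq1$. For $0\leq k\leq1/(8u_j)$ we have
$0\leq\theta_k\leq\pi/4$, and by \eqref{eq_polar} the point $B_{j,k}\xi$ lies
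in $[u_j/2,1]\times[0,1]$. Hence each of these $J+1$ scales contributes at
least $e^{-2c}/16$ to the sum.
\end{rem}

\section{Frame bounds}

\subsection{Sampling a single function}
\label{sec_sampling}
For $\tau>0$ let
\begin{align*}
E_\tau(\Lambda):=\sum_{\gamma\in\Gamma\setminus\{0\}}e^{-\tau\abs{\gamma}^2}.
\end{align*}

\begin{lemma}
\label{lem_sampling}
Let $H$ be a measurable function such that
$G(\eta):=\abs{H(\eta)}e^{2\tau\abs{\eta}^2}$ belongs to $L^2(\R^2)$. Then
\begin{align*}
\Big|\,\abs{\Lambda}\sum_{\lambda\in\Lambda}\abs{\check H(\lambda)}^2
-\norm{H}_2^2\,\Big|\leq E_\tau(\Lambda)\,\norm{G}_2^2 .
\end{align*}
\end{lemma}

\begin{proof}
Note that $H\in L^1(\R^2)$. From
$\abs{\gamma}^2\leq2\abs{\eta}^2+2\abs{\eta-\gamma}^2$ and the Cauchy--Schwarz
inequality,
\begin{align}
\label{eq_off}
\int\abs{H(\eta)H(\eta-\gamma)}\,d\eta
\leq e^{-\tau\abs{\gamma}^2}\int G(\eta)G(\eta-\gamma)\,d\eta
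\leq e^{-\tau\abs{\gamma}^2}\norm{G}_2^2 .
\end{align}
The periodization $\sum_{\gamma\in\Gamma}H(\cdot-\gamma)$ is a function on the
torus $\R^2/\Gamma$, of area $\abs{\Lambda}^{-1}$, and its integral against
$e^{2\pi i\lambda\cdot\eta}$ is $\check H(\lambda)$. Parseval's identity and
expansion of the square give
\begin{align}
\label{eq_poisson}
\abs{\Lambda}\sum_{\lambda\in\Lambda}\abs{\check H(\lambda)}^2
=\int_{\R^2/\Gamma}\Big|\sum_{\gamma\in\Gamma}H(\eta-\gamma)\Big|^2d\eta
=\sum_{\gamma\in\Gamma}\int H(\eta)\overline{H(\eta-\gamma)}\,d\eta ,
\end{align}
where \eqref{eq_off} guarantees absolute convergence. The term $\gamma=0$ is
$\norm{H}_2^2$, and the others are bounded by \eqref{eq_off}.
\end{proof}

\subsection{Asymptotics for the frame bounds}
\label{sec_main}
We now apply the lemma once for each scale and direction.

\begin{theorem}
\label{th_frame}
Let the windows satisfy \eqref{eq_cov}, \eqref{eq_decay0} and \eqref{eq_decay}
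with $\varsigma>1/2$, and let $0<\tau<\delta/2$. There is a constant $C>0$,
depending only on $K,\delta,\varsigma,\tau$, with the following property. If
the parameters of $\Lambda$ satisfy
\begin{align*}
\kappa:=e^{-\tau/a^2}+e^{-\tau/b^2}\leq CA,
\end{align*}
then $\sys$ is a frame of $L^2(\R^2)$, and for all $f\in L^2(\R^2)$,
\begin{align*}
\abs{\Lambda}^{-1}(A-C^{-1}\kappa)\norm{f}_2^2\leq Q_\Lambda(f)
\leq\abs{\Lambda}^{-1}(B+C^{-1}\kappa)\norm{f}_2^2 .
\end{align*}
\end{theorem}

\begin{proof}
By \eqref{eq_decay0}, \eqref{eq_decay} and Proposition~\ref{prop_sum}, almost
everywhere
\begin{align*}
m_\tau(\xi):=\sum_{j,k}\abs{\widehat{\varphi_j}(B_{j,k}\xi)}^2
e^{4\tau\abs{B_{j,k}\xi}^2}
\leq K^2\big(1+L(2\varsigma,2\delta-4\tau)\big)=:M<\infty .
\end{align*}
Given $f\in L^2(\R^2)$, let
$H_{j,k}(\eta):=8^{j/2}\widehat f(A_{j,k}^*\eta)\,
\overline{\widehat{\varphi_j}(\eta)}$. Plancherel's theorem and the
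substitution $\eta=B_{j,k}\xi$ show that
$\ip{f}{\varphi_{j,k,\lambda}}=\check H_{j,k}(\lambda)$ and that
\begin{align*}
\sum_{j,k}\norm{H_{j,k}}_2^2=\int\abs{\widehat f\,}^2m,
\qquad
\sum_{j,k}\norm{H_{j,k}\,e^{2\tau\abs{\cdot}^2}}_2^2
=\int\abs{\widehat f\,}^2m_\tau\leq M\norm{f}_2^2 .
\end{align*}
Applying Lemma~\ref{lem_sampling} to each $H_{j,k}$ and adding, we obtain
\begin{align}
\label{eq_main}
\Big|\,\abs{\Lambda}\,Q_\Lambda(f)-\int\abs{\widehat f\,}^2m\,\Big|
\leq M E_\tau(\Lambda)\,\norm{f}_2^2 .
\end{align}

Set $C:=1/(6M)$. Since $A\leq m\leq m_\tau\leq M$, the hypothesis gives
$\kappa\leq1/6$. For $\gamma=(P^*)^{-1}n$ with $n\in\Z^2$ we have
$\abs{\gamma}\geq\abs{n}/\max(a,b)$, so that
$e^{-\tau\abs{\gamma}^2}\leq\kappa^{\abs{n}^2}\leq\kappa^{\abs{n_1}+\abs{n_2}}$.
Therefore
\begin{align*}
E_\tau(\Lambda)\leq\Big(\frac{1+\kappa}{1-\kappa}\Big)^2-1
=\frac{4\kappa}{(1-\kappa)^2}<6\kappa ,
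\end{align*}
that is, $ME_\tau(\Lambda)<C^{-1}\kappa\leq A$. By \eqref{eq_cov}, the integral
in \eqref{eq_main} lies between $A\norm{f}_2^2$ and $B\norm{f}_2^2$. This gives
the stated bounds, and $\sys$ is a frame because $A-ME_\tau(\Lambda)>0$.
\end{proof}

\begin{rem}
For $\varsigma>2$ and, say, $\tau=\delta/4$, this is \cite[Theorem 3.6]{HGR},
where the constant $K$ is left implicit. The weaker condition on $\varsigma$
has two sources. Proposition~\ref{prop_sum} needs $s>1$, whereas
\cite[Proposition 2.3]{HGR} needs $s>2$, and we apply it with $s=2\varsigma$
instead of $s=\varsigma$.
\end{rem}

\subsection{Relation to Daubechies' criterion}
\label{sec_crit}
For a specific window, the criterion of \cite[Theorem 3.3]{HGR} may give better
numerical constants. It is formulated in terms of
\begin{align*}
\Theta(\gamma)&:=\esssup_{\xi}\sum_{j,k}
\abs{\widehat{\varphi_j}(B_{j,k}\xi)\,\widehat{\varphi_j}(B_{j,k}\xi-\gamma)},
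\\
\Delta(\Lambda)&:=\sum_{\gamma\in\Gamma\setminus\{0\}}
\max\{\Theta(\gamma),\Theta(-\gamma)\}.
\end{align*}
Although we did not need it, both the criterion and the decay of
$\Delta(\Lambda)$ follow from the preceding computations.

\begin{prop}
Assume \eqref{eq_cov}, \eqref{eq_decay0} and \eqref{eq_decay}. If
$\Delta(\Lambda)<A$, then $\abs{\Lambda}^{-1}(A-\Delta(\Lambda))$ and
$\abs{\Lambda}^{-1}(B+\Delta(\Lambda))$ are frame bounds for $\sys$. If
$\varsigma>1$ and $0<\tau<\delta/2$, then for every lattice
\begin{align*}
\Delta(\Lambda)\leq K^2\big(1+L(\varsigma,\delta-2\tau)\big)E_\tau(\Lambda).
\end{align*}
\end{prop}

\begin{proof}
Applying $xy\leq(x^2+y^2)/2$ to the two factors that contain $\widehat f$, and
changing variables, we find
\begin{align*}
\sum_{j,k}\int\abs{H_{j,k}(\eta)H_{j,k}(\eta-\gamma)}\,d\eta
\leq\tfrac12\big(\Theta(\gamma)+\Theta(-\gamma)\big)\norm{f}_2^2 .
\end{align*}
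By \eqref{eq_poisson}, the estimate \eqref{eq_main} thus holds with
$\Delta(\Lambda)$ in place of $ME_\tau(\Lambda)$, which proves the first claim.
The second follows from \eqref{eq_decay0}, \eqref{eq_decay},
Proposition~\ref{prop_sum} and
$e^{-\delta\abs{\eta}^2-\delta\abs{\eta-\gamma}^2}
\leq e^{-\tau\abs{\gamma}^2}e^{-(\delta-2\tau)\abs{\eta}^2}$.
\end{proof}

\end{document}
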